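\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Martin boundary on a quadrant: a short proof]
{Martin boundary of a killed random walk on a quadrant: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the theorem of Ignatiouk-Robert and
Loree on the Martin boundary of a random walk with nonzero drift killed outside
$\N^*\times\N^*$. All directions are covered, including those of the axes.
Inserting a fixed block of steps into the paths shows that, after a change of
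measure, every limit of the Martin kernel is monotone. An induction on truncated
exit times shows that there is only one normalized monotone harmonic function.
\end{abstract}

\maketitle

\section{Introduction}

Martin \cite{Martin} represented positive harmonic functions by limits of ratios
of Green functions, and Doob \cite{Doob} and Hunt \cite{Hunt} carried his
construction over to Markov chains (see Woess \cite{Woess}, Chapter IV). For an
irreducible transient chain with Green function $G$ and reference state $z_0$,
the Martin boundary consists of the pointwise limits of the kernels
$G(\cdot,z_n)/G(z_0,z_n)$ along sequences $(z_n)$ leaving every finite set. Ney
and Spitzer \cite{NS} computed these limits for random walks with drift on $\Z^d$.

We consider a random walk $S(t)=(S_1(t),S_2(t))$ on $\Z^2$ with step distribution
$\mu$, killed when it leaves the quadrant $Q=\N^*\times\N^*$, where
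$\N=\{0,1,\ldots\}$ and $\N^*=\N\setminus\{0\}$. The killing time, the transition
probabilities and the Green function are
\[
\tau=\inf\{t\ge0: S(t)\notin Q\},\qquad
p_t(z,z')=\P_z(S(t)=z',\ \tau>t),\qquad
G_+(z,z')=\sum_{t\ge0}p_t(z,z').
\]

For nearest neighbor steps, such problems can be treated by complex analysis, as
in Kurkova and Malyshev \cite{KM} and Kurkova and Raschel \cite{KR}. For general
steps, the Martin boundary was identified by Ignatiouk-Robert and Loree
\cite{IL}. Their proof starts from the theorem of Ney and Spitzer and its
half-plane analogue \cite{I08}. It transfers them to the quadrant by sample path
large deviations and uniform ratio estimates, most of the effort going into the
directions of the axes. Exact asymptotics of the Green function in the interior
directions of a cone were later obtained in \cite{I23} by Fourier methods. Nguyen
and Wachtel \cite{NW} proved local limit theorems for a drift along an axis.

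The work closest to ours is that of Ignatiouk-Robert \cite{I20} on convex cones,
and we follow its plan: after a change of measure, the limits of the Martin
kernel are monotone (\cite{I20}, Theorem 1), and monotone harmonic functions are
proportional to each other when $\tau$ is not integrable (\cite{I20}, Theorem 3).
There, the first statement is proved by combining the Bernoulli part
decomposition of Foley and McDonald \cite{FM} with a coupling, and it is applied
through large deviation estimates. The second rests on the theory of
multidimensional ladder heights and renewal functions built in \cite{I18}. The
nonintegrability of $\tau$ for boundary directions is the subject of a further
theorem.

Our contribution is to replace each of these parts by a short direct argument.
Monotonicity comes from one injection between sets of paths. Uniqueness comes
from an induction on $n$ for the functions $\E_z(\tau\wedge n)$, with no ladder
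process. The nonintegrability of $\tau$ is read off the explicit formula for the
limit by Wald's identity. The proof uses only the law of large numbers, optional
stopping and Hoeffding's bound for the binomial distribution. In particular, it
relies neither on \cite{NS} nor on any result for the half-plane. The directions
of the axes are treated separately only in Lemma \ref{lem-exit}.

The hypotheses on $\mu$ are the following:
\begin{itemize}
\item[(H1)] \emph{The walk $(S(t))$ is irreducible on $\Z^2$, and its mean step
$m=\sum_z z\mu(z)$ is nonzero.}
\item[(H2)] \emph{The killed walk is irreducible on $Q$.}
\item[(H3)] \emph{The function $\varphi(a)=\sum_z\mu(z)e^{a\cdot z}$ is finite
for all $a\in\R^2$.}
\end{itemize}
For every unit vector $q$ there is then exactly one point $a(q)$ such that
$\varphi(a(q))=1$ and $\nabla\varphi(a(q))$ is a positive multiple of $q$ (see
Hennequin \cite{Hennequin}). Let $\mathcal S^2_+$ be the set of unit vectors with
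nonnegative coordinates. For $q\in\mathcal S^2_+$ and $z=(x_1,x_2)$, put
\[
f(z)=\begin{cases}
x_1&\text{if } q=(0,1),\\
x_2&\text{if } q=(1,0),\\
1&\text{otherwise,}
\end{cases}
\]
and, with $a=a(q)$,
\begin{equation}\label{e-ha}
h_a(z)=f(z)e^{a\cdot z}-\E_z\bigl(f(S(\tau))e^{a\cdot S(\tau)},\ \tau<\infty\bigr).
\end{equation}
We prove Theorem 1 of \cite{IL} in the following form.

\begin{theorem}\label{th1}
Assume \textup{(H1)--(H3)} and let $q\in\mathcal S^2_+$. Then $h_{a(q)}$ is
finite and strictly positive on $Q$. If $z_n\in Q$, $|z_n|\to\infty$ and
$z_n/|z_n|\to q$, then
\[
\lim_{n\to\infty}\frac{G_+(z,z_n)}{G_+(z_0,z_n)}
=\frac{h_{a(q)}(z)}{h_{a(q)}(z_0)}\qquad\text{for all } z,z_0\in Q.
\]
\end{theorem}

The statement in \cite{IL} also assumes that both coordinates of the walk are
aperiodic. As in \cite{I20}, this is not needed. The description of the
compactification follows from the theorem.

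\begin{cor}\label{cor1}
Under \textup{(H1)--(H3)}, a sequence $z_n\in Q$ with $|z_n|\to\infty$ converges
in the Martin compactification if and only if $z_n/|z_n|$ converges. This
compactification is homeomorphic to the closure of $\{z/(1+|z|):z\in Q\}$ in
$\R^2$.
\end{cor}

Section \ref{sec-sketch} outlines the argument, and Section \ref{sec-prel}
contains the change of measure and the Harnack inequality. Monotone harmonic
functions are determined in Section \ref{sec-harm}. The ratio limit inequality
for the Green function is obtained in Section \ref{sec-ratio}. The two are put
together in Section \ref{sec-proof}.

\section{Monotone harmonic functions: A sketch of proofs}\label{sec-sketch}

Functions on $Q$ are extended by zero to $\Z^2\setminus Q$; the only exception is
$f$, which keeps its formula. A function $h:Q\to[0,\infty)$ is \emph{harmonic} if
$\E_z\,h(S(1))=h(z)$ for all $z\in Q$. It is \emph{monotone} if $h(z+w)\ge h(z)$
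for all $z\in Q$ and $w\in\N^2$. We write $z_*=(1,1)$ for the corner of the
quadrant, so that $Q=z_*+\N^2$.

A change of measure reduces the theorem to the case when the drift points in the
direction $q$. Then $a(q)=0$, and \eqref{e-ha} becomes
\begin{equation}\label{e-u}
u(z)=f(z)-\E_z\bigl(f(S(\tau)),\ \tau<\infty\bigr).
\end{equation}
The proof then has two independent steps.

(1) The function $u$ is positive, monotone and harmonic. Its positivity forces
$\E_{z_*}\tau=\infty$, and this implies that every monotone harmonic function is
a multiple of $u$.

(2) Every limit of $G_+(\cdot,z_n)/G_+(z_*,z_n)$ is monotone. Indeed, a path from
$z$ to $z_n$ can be turned into a path from $z+w$ to $z_n$ by inserting a fixed
block of steps with sum $-w$. If the block has probability $\beta$ and there are
$N$ places to insert it, the total weight is multiplied by $N\beta$. A typical
new path contains the block at about $N\beta$ of these places, so it is obtained
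at most about $N\beta$ times, and the two factors cancel. The atypical paths have
exponentially small weight, whereas $G_+(z,z_n)$ is not exponentially small.

\section{Preliminary results}\label{sec-prel}

A \emph{path} is a finite sequence of lattice points whose steps belong to the
support of $\mu$. Its \emph{probability} is the product of the $\mu$-weights of
its steps.

Fix $q\in\mathcal S^2_+$ and let $a=a(q)$. The probability measure
$\mu_a(z)=e^{a\cdot z}\mu(z)$ has the same support as $\mu$, generating function
$\varphi(a+\cdot)$ and mean $\nabla\varphi(a)$, so it satisfies (H1)--(H3).
Passing from $\mu$ to $\mu_a$ multiplies the probability of a path from $z$ to
$z'$ by $e^{a\cdot(z'-z)}$. Hence, if $G^a_+$ and $u^a$ denote the Green function
and the function \eqref{e-u} for $\mu_a$, then
\begin{equation}\label{e-twist}
G_+(z,z')=e^{a\cdot(z-z')}G^a_+(z,z')\qquad\text{and}\qquad
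h_a(z)=e^{a\cdot z}u^a(z).
\end{equation}
For the same reason, the expectation defining $h_a$ converges absolutely if and
only if the one defining $u^a$ does. It is therefore enough to prove Theorem
\ref{th1} for $\mu_a$. \emph{Until the end of its proof, we assume that
$m=|m|q$, so that $a(q)=0$ and $h_{a(q)}=u$.}

Since $m\ne0$, the walk is transient and $G_+$ is finite. We shall use the
following Harnack inequality (compare \cite{IL}, Proposition 5.1).

\begin{lemma}\label{lem-harnack}
There is $L>0$ such that $G_+(z,y)\ge e^{-L|z-z'|}G_+(z',y)$ for all
$z,z',y\in Q$. In particular, $G_+(z,y)\ge e^{-L|z-y|}$.
\end{lemma}

\begin{proof}
Let $e_1=(1,0)$ and $e_2=(0,1)$. By (H2), for $i=1,2$ there are paths in $Q$ from
$z_*$ to $z_*+e_i$ and from $z_*+e_i$ to $z_*$. Choose $L>0$ so that these four
paths have probability at least $e^{-L/2}$. Their translates by vectors of $\N^2$
stay in $Q$ and join any two nearest neighbors of $Q$. Concatenating at most
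$2|z-z'|$ translates, we see that the walk started at $z$ visits $z'$ before
$\tau$ with probability at least $e^{-L|z-z'|}$. The strong Markov property gives
the first assertion, and $G_+(y,y)\ge1$ gives the second.
\end{proof}

\section{Harmonic functions}\label{sec-harm}

This section carries out the first step of the proof.

\begin{prop}\label{pr-harm}
The function $u$ is finite, strictly positive, monotone and harmonic on $Q$.
Every monotone harmonic function $h$ with $h(z_*)=1$ is equal to $u/u(z_*)$.
\end{prop}

We begin with two lemmas. The first is a variant of Theorem 3 of \cite{I20}, and
its inequality \eqref{e-h} is the relation on which the ladder height method of
\cite{I18,I20} is built. Let
\[
s_n(z)=\E_z(\tau\wedge n),\qquad n\in\N.
\]

\begin{lemma}\label{lem-unique}
Suppose that $\E_{z_*}\tau=\infty$. If $h$ is a monotone harmonic function with
$h(z_*)=1$, then $h(z)=\lim_n s_n(z)/s_n(z_*)$ for all $z\in Q$. In particular,
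there is at most one such function.
\end{lemma}

\begin{proof}
Let $w\in\N^2$ and $n\ge1$. Under $\P_{z_*}$, the process $S(t)+w$ is a copy of
the walk started at $z_*+w$, and it lies in $Q$ for $t<\tau$. Hence
$h(S(t\wedge\tau)+w)$ is a martingale. Since $h$ is monotone and harmonic,
\[
\E_{z_*}\bigl(h(S(n)+w),\ \tau>n\bigr)\ge\E_{z_*}\bigl(h(S(n)),\ \tau>n\bigr)=1,
\]
and the martingale property gives
\begin{equation}\label{e-h}
h(z_*+w)\ge1+\E_{z_*}\bigl(h(S(\tau)+w),\ \tau\le n\bigr).
\end{equation}
On the other hand, split the lifetime of $S(t)+w$ in $Q$ at the time $\tau$. On
$\{\tau\le n\}$, the part after $\tau$ contributes $s_{n-\tau}(S(\tau)+w)$ to the
truncated mean, by the strong Markov property. As $\tau\ge1$, we get
\begin{equation}\label{e-s}
s_n(z_*+w)\le s_n(z_*)+\E_{z_*}\bigl(s_{n-1}(S(\tau)+w),\ \tau\le n\bigr).
\end{equation}
It follows by induction that
\begin{equation}\label{e-comp}
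s_n\le s_n(z_*)\,h\qquad\text{for all } n\ge0.
\end{equation}
Indeed, $s_0=0$. If \eqref{e-comp} holds for $n-1$, then $s_{n-1}\le s_n(z_*)h$,
so by \eqref{e-h} the right-hand side of \eqref{e-s} is at most
$s_n(z_*)h(z_*+w)$. Every point of $Q$ has the form $z_*+w$, and both sides of
\eqref{e-comp} vanish outside $Q$.

Thus $d_n=h-s_n/s_n(z_*)$ is nonnegative for $n\ge1$. Given $z\in Q$, choose $t$
with $p_t(z_*,z)>0$. Since
\[
\E_{z_*}\bigl(s_n(S(t)),\ \tau>t\bigr)=\E_{z_*}\bigl((\tau-t)^+\wedge n\bigr)
\ge s_n(z_*)-t
\]
and $h$ is harmonic,
\[
0\le p_t(z_*,z)\,d_n(z)\le\E_{z_*}\bigl(d_n(S(t)),\ \tau>t\bigr)\le t/s_n(z_*).
\]
The last quantity tends to $0$ as $n\to\infty$ because $\E_{z_*}\tau=\infty$.
\end{proof}

The second lemma shows that $u$ is well defined and not identically zero. The
exponential supermartingale in its proof is the one used in Proposition 3.3 of
\cite{IL}.

\begin{lemma}\label{lem-exit}
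The expectation in \eqref{e-u} converges absolutely for every $z\in Q$. Moreover,
$u-f$ is bounded above on $Q$, and $u(z)>0$ for some $z\in Q$.
\end{lemma}

\begin{proof}
If both coordinates of $m$ are positive, then $f=1$ and $u(z)=\P_z(\tau=\infty)$.
By the law of large numbers, both coordinates of $S(t)-S(0)$ are almost surely
bounded below. Hence $u(z)>0$ when both coordinates of $z$ are large.

By symmetry, it remains to treat $q=(1,0)$, where $f(z)=x_2$. We bound the
negative and positive parts of $S_2(\tau)$ in turn. Let $\eta$ be the second
coordinate of a step, and let $\theta=\P(\eta\le-1)$, which is positive by (H1).
From height $i\ge1$, the next $i$ steps all go down with probability $\theta^i$,
and in that case the walk leaves $Q$ without returning to height $i$. The mean
number of visits to height $i$ before $\tau$ is therefore at most $\theta^{-i}$.
Choose $\lambda\ge1$ with $\theta e^\lambda>1$. Decomposing according to the
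height just before $\tau$, and using $x^-\le e^{-\lambda x}$, we obtain
\[
\E_z\bigl(S_2(\tau)^-,\ \tau<\infty\bigr)
\le\sum_{i\ge1}\theta^{-i}\,\E\bigl((i+\eta)^-\bigr)
\le\varphi(0,-\lambda)\sum_{i\ge1}(\theta e^{\lambda})^{-i}<\infty .
\]
This bound does not depend on $z$, so it is also an upper bound for $u-f$.

The first coordinate of $m=\nabla\varphi(0)$ is positive, so
$\varphi(-\alpha,0)<1$ for some $\alpha>0$. By continuity, $\varphi(b)\le1$ for
some $b=(-\alpha,\delta)$ with $\delta>0$, and $e^{b\cdot S(t)}$ is then a
positive supermartingale. If $S_2(\tau)>0$, then $S_1(\tau)\le0$ and hence
$\delta S_2(\tau)\le e^{b\cdot S(\tau)}$. Consequently,
\[
\E_z\bigl(S_2(\tau)^+,\ \tau<\infty\bigr)\le\delta^{-1}e^{-\alpha x_1+\delta x_2}.
\]
This completes the proof of absolute convergence. It also shows that
$u(x_1,1)\ge1-\delta^{-1}e^{\delta-\alpha x_1}>0$ for large $x_1$.
\end{proof}

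\begin{proof}[Proof of Proposition \ref{pr-harm}]
In all cases $f(S(t))$ is a martingale, being either a constant or a centered
random walk. By optional stopping at $\tau\wedge n$ and Lemma \ref{lem-exit},
\[
\E_z\bigl(f(S(n)),\ \tau>n\bigr)=f(z)-\E_z\bigl(f(S(\tau)),\ \tau\le n\bigr)
\longrightarrow u(z)\qquad(n\to\infty).
\]
The left-hand side is nonnegative. It is also monotone in $z$, because
translating the walk by $w\in\N^2$ decreases neither $\tau$ nor $f(S(n))$. Thus
$u$ is nonnegative and monotone. Formula \eqref{e-u} gives $0$ for $z\notin Q$,
so the Markov property at time $1$ shows that $u$ is harmonic. In particular,
$u(z)\ge p_t(z,z')u(z')$ for all $t$, and $u$ is strictly positive on $Q$ by (H2)
and Lemma \ref{lem-exit}.

If $\E_{z_*}\tau$ were finite, Wald's identity would give
$\E_{z_*}f(S(\tau))=f(z_*)$, that is, $u(z_*)=0$. Hence $\E_{z_*}\tau=\infty$,
and Lemma \ref{lem-unique} applies to both $h$ and $u/u(z_*)$.
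\end{proof}

\section{Ratio limit inequality for the Green function}\label{sec-ratio}

From now on, $z_n\in Q$ is a sequence with $|z_n|\to\infty$ and $z_n/|z_n|\to q$.
The second step of the proof is the following inequality, which is of the type
established in Theorem 1 of \cite{I20}.

\begin{prop}\label{pr-ratio}
For all $z\in Q$ and $w\in\N^2$,
\[
\liminf_{n\to\infty}\ G_+(z+w,z_n)/G_+(z,z_n)\ge1 .
\]
\end{prop}

We first check that the denominator is not exponentially small.

\begin{lemma}\label{lem-lower}
For every $z\in Q$, $\liminf_n|z_n|^{-1}\log G_+(z,z_n)\ge0$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and put $r_n=|z_n|$, $t_n=\lfloor r_n/|m|\rfloor$ and
$v_n=\lceil\eps r_n\rceil z_*$. Since $m=|m|q$, we have $|t_nm-z_n|=o(r_n)$. By
the strong law of large numbers, the event
\[
A_n=\bigl\{|S(t)-v_n-tm|<\eps r_n\ \text{ for all } t\le t_n\bigr\}
\]
satisfies $\P_{v_n}(A_n)\to1$. On $A_n$ we have $\tau>t_n$, because the
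coordinates of $m$ are nonnegative. For large $n$, we also have
$|S(t_n)-z_n|\le3\eps r_n$ on $A_n$, and $|z-v_n|\le2\eps r_n$. Lemma
\ref{lem-harnack} and the Markov property then give
\[
G_+(z,z_n)\ge e^{-2L\eps r_n}\,\E_{v_n}\bigl(G_+(S(t_n),z_n),\ A_n\bigr)
\ge e^{-5L\eps r_n}\,\P_{v_n}(A_n).
\]
As $\eps$ is arbitrary, the lemma follows.
\end{proof}

The next lemma is the insertion argument. Proving a ratio theorem by modifying a
pattern and counting the places where this can be done is an old idea, used by
Kesten \cite{Kesten} for self-avoiding walks. It also underlies the Bernoulli
part decomposition of \cite{FM,I08,I20}. The separate treatment of short paths is
as in \cite{I08,I20}.

\begin{lemma}\label{lem-insert}
For any $z\in Q$, $w\in\N^2\setminus\{0\}$ and $\eps>0$, there are $C,c>0$ such
that
\[
G_+(z,y)\le(1+\eps)\,G_+(z+w,y)+Ce^{-c|y|}\qquad\text{for all } y\in Q.
\]
\end{lemma}

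\begin{proof}
By (H2), there is a path in $Q$ from $z_*+w$ to $z_*$. Let $b_1,\ldots,b_k$ be
its steps and $\beta>0$ its probability. By translation, for every $x\in Q$ the
same steps lead from $x+w$ to $x$ without leaving $Q$.

Fix $t\ge0$ and let $N=\lfloor t/k\rfloor+1$. For $0\le j<N$, let $B_j$ be the
event that the steps numbered $jk+1,\ldots,jk+k$ are $b_1,\ldots,b_k$. Given a
path $\gamma$ of length $t$ from $z$ to $y$ in $Q$, form a new path as follows:
start at $z+w$, make the first $jk$ steps of $\gamma$, then the steps
$b_1,\ldots,b_k$, and then the remaining steps of $\gamma$. Before the inserted
block, this path follows $\gamma+w$, and after the block it follows $\gamma$. So
it stays in $Q$ and ends at $y$. For fixed $j$, this operation is injective and
multiplies probabilities by $\beta$. Hence
\[
\beta\,p_t(z,y)\le\P_{z+w}\bigl(S(t+k)=y,\ \tau>t+k,\ B_j\bigr).
\]
Sum over $j$, and let $\nu\le N$ be the number of events $B_0,\ldots,B_{N-1}$
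that occur. We get
\begin{align*}
N\beta\,p_t(z,y)&\le\E_{z+w}\bigl(\nu,\ S(t+k)=y,\ \tau>t+k\bigr)\\
&\le(1+\eps)N\beta\,p_{t+k}(z+w,y)+N\,\P\bigl(\nu>(1+\eps)N\beta\bigr).
\end{align*}
The events $B_j$ involve disjoint sets of steps, so $\nu$ is binomial with
parameters $N$ and $\beta$. Hoeffding's inequality \cite{Hoeffding} states that
$\P(\nu\ge N(\beta+s))\le e^{-2Ns^2}$ for $s>0$. Taking $s=\eps\beta$ and using
$N\ge t/k$, we obtain
\begin{equation}\label{e-long}
p_t(z,y)\le(1+\eps)\,p_{t+k}(z+w,y)+\beta^{-1}e^{-2\eps^2\beta^2t/k}.
\end{equation}

For short paths, let $A=\log\sum_x\mu(x)e^{|x|}$, which is positive and, by (H3),
finite. Markov's inequality gives
\begin{equation}\label{e-short}
p_t(z,y)\le e^{At-|y-z|}\le e^{|z|-|y|/2}\qquad\text{for } t\le|y|/(2A).
\end{equation}
The lemma follows by summing \eqref{e-short} over $t\le|y|/(2A)$ and
\eqref{e-long} over $t>|y|/(2A)$.
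\end{proof}

\begin{proof}[Proof of Proposition \ref{pr-ratio}]
We may assume that $w\ne0$. Apply Lemma \ref{lem-insert} with $y=z_n$ and divide
by $G_+(z,z_n)$. By Lemma \ref{lem-lower}, $e^{-c|z_n|}/G_+(z,z_n)\to0$. The
lower limit in question is therefore at least $1/(1+\eps)$ for every $\eps>0$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec-proof}

By Proposition \ref{pr-harm}, $u$ is finite and strictly positive on $Q$. Let
\[
K_n(z)=G_+(z,z_n)/G_+(z_*,z_n).
\]
Lemma \ref{lem-harnack} gives $K_n(z)\le e^{L|z-z_*|}$. Hence every subsequence
of $(K_n)$ has a further subsequence converging pointwise to a function $h\ge0$
with $h(z_*)=1$. For $z\in Q$ with $z\ne z_n$, we have $K_n(z)=\E_zK_n(S(1))$.
Since $\E_ze^{L|S(1)|}<\infty$ by (H3), dominated convergence shows that $h$ is
harmonic. By Proposition \ref{pr-ratio}, $h$ is monotone, and so $h=u/u(z_*)$ by
Proposition \ref{pr-harm}. The whole sequence $(K_n)$ therefore converges to
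$u/u(z_*)$, and
\[
\frac{G_+(z,z_n)}{G_+(z_0,z_n)}=\frac{K_n(z)}{K_n(z_0)}
\longrightarrow\frac{u(z)}{u(z_0)} .
\]
In view of \eqref{e-twist}, this proves Theorem \ref{th1} for every
$q\in\mathcal S^2_+$. \qed

\begin{proof}[Proof of Corollary \ref{cor1}]
We return to an arbitrary $\mu$ satisfying (H1)--(H3). Let $q\in\mathcal S^2_+$
and $a=a(q)$. By Proposition \ref{pr-harm} and Lemma \ref{lem-exit},
$0<u^a(z_*)\le u^a(z)\le C(1+|z|)$ on $Q$ for some constant $C$. Hence, by
\eqref{e-twist},
\[
\lim_{k\to\infty}k^{-1}\log h_a(z_*+ke_i)=a\cdot e_i,\qquad i=1,2.
\]
Distinct directions $q$ thus give nonproportional functions $h_{a(q)}$. Since
$\mathcal S^2_+$ is compact, the first assertion now follows from Theorem
\ref{th1}. It shows that the two compactifications in the second assertion have
the same convergent sequences of points of $Q$. Both are metrizable, so the
identity map of $Q$ extends to a homeomorphism between them.
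\end{proof}

\end{document}
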